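\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf The number of low energy solutions of $N$-Laplacian problems with critical and supercritical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Dirichlet problem for $-\Delta_N u = \lambda |u|^{N-2} u\, e^{|u|^{N/(N-1)}}$ has at least $c\, r^{N-1} \lambda^{(N-1)/N}$ pairs of nontrivial solutions below the compactness threshold, for every $N \ge 2$, every $\lambda > 0$, and every bounded domain. Here $r$ is the inradius and $c > 0$ depends only on $N$. For large $\lambda$ we find a comparable number of uniformly small solutions, so the same lower bound holds for odd nonlinearities of arbitrary growth with the same behavior at zero. The main step is a way to cut a family of functions along a piece of a hyperplane while losing cohomological index only in proportion to the area of the cut.
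\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a bounded domain in $\R^N$. Since the work of Br\'ezis and Nirenberg \cite{BN}, much attention has been paid to how the solutions of the Dirichlet problem for
\[
-\Delta u = \lambda u + |u|^{4/(N-2)}\, u, \qquad N \ge 3,
\]
depend on the position of $\lambda$ relative to the spectrum. Existence above the first eigenvalue was studied by Capozzi et al.\ \cite{CFP} and, for the $p$-Laplacian, by Degiovanni and Lancelotti \cite{DL}. Cerami et al.\ \cite{CFS} obtained multiple solutions when $\lambda$ is slightly below a multiple eigenvalue.

When $p = N \ge 2$, the role of the Sobolev inequality is played by the inequality
\begin{equation} \label{TM}
\sup_{u \in W^{1,N}_0(\Omega),\; \norm[N]{\nabla u} \le 1}\, \int_\Omega e^{\alpha_N |u|^{N'}} dx < \infty
\end{equation}
of Trudinger \cite{Tr} and Moser \cite{Mo}. Here $N' = N/(N-1)$, $\alpha_N = N \omega_{N-1}^{1/(N-1)}$, and $\omega_{N-1}$ is the area of $S^{N-1}$. The corresponding critical problem is
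\begin{equation} \label{P}
\left\{\begin{aligned}
-\Delta_N u & = \lambda\, |u|^{N-2}\, u\, e^{|u|^{N'}} && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Delta_N u = \divg(|\nabla u|^{N-2} \nabla u)$. Writing the right-hand side as $\lambda f(u)$, the energy of $u$ is
\begin{equation} \label{Phi}
\Phi(u) = \int_\Omega \left[\frac1N\, |\nabla u|^N - \lambda F(u)\right] dx, \qquad F(t) = \int_0^t f(s)\, ds,
\end{equation}
and the Palais-Smale condition holds at levels below $\beta := \alpha_N^{N-1}/N$.

Adimurthi \cite{Ad} solved problem \eqref{P} for $\lambda$ below the first eigenvalue, and de Figueiredo et al.\ \cite{FMR} treated larger $\lambda$ when $N = 2$. For general $N$, Yang and Perera \cite[Theorem 1.1]{YP} found a nontrivial solution whenever $\lambda > 0$ is not an eigenvalue of $-\Delta_N$. Ho and Perera \cite{HP} considered other critical nonlinearities, also under a nonresonance condition. Our first result removes the restriction on $\lambda$ and replaces one solution by a number of solutions that grows like a power of $\lambda$. No regularity of $\partial\Omega$ is assumed anywhere in this paper, and $r$ denotes the radius of a largest open ball in $\Omega$.

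\begin{theorem} \label{T1}
For each $N \ge 2$ there is a constant $c_N > 0$ such that, for every bounded domain $\Omega \subset \R^N$ and every $\lambda > 0$, the number of distinct pairs $\pm u$ of solutions of problem \eqref{P} with $0 < \Phi(u) < \beta$ is at least
\[
c_N\, r^{N-1} \lambda^{1/N'}.
\]
In particular, there is such a solution for every $\lambda > 0$.
\end{theorem}

This should also be compared with the bifurcation result \cite[Theorem 1.2]{YP}. That result gives $m$ pairs of solutions if a minimax eigenvalue of multiplicity $m$ lies in a certain interval to the right of $\lambda$, of length about $(N \alpha_N^{N-1}/|\Omega|)^{1/N} \lambda^{1/N'}$. Since the minimax eigenvalues of $-\Delta_N$ grow linearly (cf.\ Friedlander \cite{Fr}), the average number of eigenvalues in such an interval is of order $\lambda^{1/N'}$, but this says nothing about a particular $\lambda$. Theorem \ref{T1} gives that many solutions for each $\lambda$, whether or not the interval contains an eigenvalue.

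For large $\lambda$ the growth of the nonlinearity turns out to be irrelevant. Consider
\begin{equation} \label{Pf}
\left\{\begin{aligned}
-\Delta_N u & = \lambda f(u) && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega,
\end{aligned}\right.
\end{equation}
where $f$ is odd and continuous and, for some $a > 0$ and $0 < \sigma \le N'$,
\begin{equation} \label{f0}
f(t) = |t|^{N-2}\, t\, \big(1 + a\, |t|^\sigma + o(|t|^\sigma)\big) \quad \text{as } t \to 0.
\end{equation}
The energy of a bounded solution is again defined by \eqref{Phi}.

\begin{theorem} \label{T2}
Let $f$ be odd and continuous and satisfy \eqref{f0}. There are constants $c \in (0,1)$ and $C > 0$, depending only on $N$ and $f$, such that for every integer $m$ with $1 \le m \le c\, r^{N-1} \lambda^{1/N'}$, problem \eqref{Pf} has $m$ distinct pairs of solutions $\pm u_j \in W^{1,N}_0(\Omega) \cap L^\infty(\Omega)$ satisfying
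\[
0 < \Phi(u_j) \le C \left(\log \frac{r^{N-1} \lambda^{1/N'}}{m}\right)^{1-N}, \qquad \norm[\infty]{u_j}^{N+\sigma} \le C\, \Phi(u_j).
\]
\end{theorem}

Thus, for each $\varepsilon > 0$ and all large $\lambda$, there are at least $c_\varepsilon\, r^{N-1} \lambda^{1/N'}$ pairs of solutions whose energy and $L^\infty$-norm are less than $\varepsilon$. This applies to problem \eqref{P}, and equally to supercritical nonlinearities such as $|t|^{N-2}\, t \exp(|t|^{N'} + |t|^s)$ with any $s > N'$. For $N = 2$ and critical growth, Perera \cite{Pe24} obtained arbitrarily many solutions for large $\lambda$ when $F(t) = o(t^2)$ at zero. The origin is then a local minimizer of $\Phi$. Under \eqref{f0} it is not, and the number of minimax levels that vanish is of order $\lambda$, far more than the number of solutions we are looking for.

We do not prove an upper bound for the number of solutions. For the square in $\R^2$ we show in Remark \ref{R} that the order $\lambda^{1/2}$ matches the number of Morse indices available to small solutions. We have no such statement for $N \ge 3$.

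The proofs use the pseudo-index theorem of \cite{YP}, and the work lies in constructing sets to which it applies. After scaling to $\lambda = 1$, we start from a symmetric set on which $\norm[N]{\nabla u} \le \norm[N]{u}$. We make its elements vanish on a slab of side $2L$, losing index $O(L^{N-1})$, and then widen the slab and fill it with enough bumps to gain more than was lost. A radial deformation spreads the resulting error over many scales, where the term $|u|^{N+\sigma}$ absorbs it. This gives Theorem \ref{T2}. To obtain a solution for the remaining values of $\lambda$, we place a Moser function at a point selected by means of the torsion function.

\section{Abstract critical point results}

Let $W$ be a Banach space with unit sphere $S$. We write $i(A)$ for the $\Z_2$-cohomological index of a symmetric set $A \subset W \setminus \set{0}$, and use the following of its properties.

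\begin{proposition}[Fadell and Rabinowitz \cite{FR}] \label{index}
We have $i(A) = 0$ exactly when $A = \emptyset$, and $i(A) \le \dim W$. An odd continuous map $A \to B$ forces $i(A) \le i(B)$. For closed sets, $i(A \cup B) \le i(A) + i(B)$, and $A$ has a closed symmetric neighborhood of the same index. Suspension raises the index of a nonempty set by one.
\end{proposition}

We call a compact symmetric subset of $W \setminus \set{0}$, possibly empty, \emph{admissible}. If $K$ is admissible and $E \ne \set{0}$ is a finite dimensional subspace with $K \cap E = \emptyset$, let
\[
K * E = \set{(1 - t)\, u + tz : u \in K,\ z \in S \cap E,\ 0 \le t \le 1},
\]
with the convention $\emptyset * E = S \cap E$. This set is again admissible.

\begin{lemma} \label{join}
In this situation $i(K * E) \ge i(K) + \dim E$. If $K$ is admissible and $Y$ is a closed subspace of codimension $n$, then $i(K \cap Y) \ge i(K) - n$.
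\end{lemma}

\begin{proof}
The first assertion is clear for $K = \emptyset$, and otherwise $K * E$ is an odd continuous image of the $(\dim E)$-fold suspension of $K$. For the second, let $U$ be a closed symmetric neighborhood of $K \cap Y$ of the same index. The quotient map sends $K \setminus \operatorname{int} U$ into $(W/Y) \setminus \set{0}$, so $i(K) \le i(U) + n$.
\end{proof}

\begin{proposition}[{Yang and Perera \cite[Theorem 2.4]{YP}}] \label{abstract}
Let $\Phi \in C^1(W,\R)$ be even and satisfy the Palais-Smale condition at all levels in $(0,b)$, where $0 < b \le \infty$. Let $A_0$ be a compact and $B_0$ a closed symmetric subset of $S$ with $i(A_0) \ge k + m$ and $i(S \setminus B_0) \le k$, where $k, m \ge 1$. Suppose that for some $R > \rho > 0$,
\[
\sup \Phi(RA_0) \le 0 < \inf \Phi(\rho B_0), \qquad \kappa := \sup \set{\Phi(tu) : u \in A_0,\ 0 \le t \le R} < b.
\]
Then $\Phi$ has $m$ distinct pairs of critical points with critical values in $(0,\kappa]$.
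\end{proposition}

When $\Phi(0) = 0$, the same conclusion holds for $k = 0$, $m = 1$ by the mountain pass theorem.

\section{Variational setting}

Replacing $\Omega$ by $\lambda^{1/N} \Omega$ and $u(x)$ by $u(\lambda^{-1/N} x)$ changes $\lambda$ to $1$ and preserves $\Phi(u)$, $\norm[\infty]{u}$, and $r^{N-1} \lambda^{1/N'}$. So we assume from now on that $\lambda = 1$.

Let $W = W^{1,N}_0(\Omega)$ with $\norm{u} = \norm[N]{\nabla u}$. Elements of $W$ are extended by zero, and integrals are over $\R^N$ unless indicated otherwise. Set
\[
Q(u) = \int \big(|\nabla u|^N - |u|^N\big), \qquad \E(u) = |\nabla u|^N + |u|^N.
\]
Let $\Psi(u) = \norm[N]{u}^{-N}$ for $u \in S$, and let
\[
\lambda_j = \inf \set{\sup \Psi(A) : A \subset S \text{ is symmetric and } i(A) \ge j}
\]
be the nondecreasing unbounded sequence of eigenvalues introduced in Perera \cite{Pe03}. From here on, $k \ge 0$ is the number of $j$ with $\lambda_j \le 1$. Then
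\begin{equation} \label{B0}
i\big(\set{u \in S : \Psi(u) < \lambda_{k+1}}\big) = k
\end{equation}
by \cite[Proposition 3.53]{PAO}.

For problem \eqref{P}, $\Phi$ is an even $C^1$-functional on $W$, and
\begin{equation} \label{F}
F(t) \ge \frac{|t|^N}{N} + c\, |t|^q \quad \forall t \in \R, \qquad \Phi(u) = \frac{Q(u)}{N} + o(\norm{u}^N) \quad \text{as } u \to 0
\end{equation}
with $q = N + N' = NN'$ and some $c > 0$. The second relation follows from \eqref{TM}. The next lemma goes back to Adimurthi \cite{Ad} (see \cite[Lemma 3.1]{YP}). We recall the argument to make clear that it does not involve $\partial\Omega$.

\begin{lemma} \label{PS}
For problem \eqref{P}, $\Phi$ satisfies the Palais-Smale condition at every level $\kappa < \beta$.
\end{lemma}

\begin{proof}
Let $\Phi(u_j) \to \kappa$ and $\Phi'(u_j) \to 0$. Both $f(t)$ and $F(t)$ are $o(t f(t))$ at infinity. Hence $\norm{u_j}$ and $\int u_j f(u_j)$ are bounded, and along a subsequence $u_j \rightharpoonup u$, while $f(u_j) \to f(u)$ and $F(u_j) \to F(u)$ in $L^1$. By Boccardo and Murat \cite{BM} we may assume that $\nabla u_j \to \nabla u$ a.e. So $u$ is a solution, and $\Phi(u) = \int (u f(u)/N - F(u)) \ge 0$. The Br\'ezis-Lieb lemma gives $\norm{u_j - u}^N \to N(\kappa - \Phi(u)) < \alpha_N^{N-1}$. Since $|u_j|^{N'} \le (1 + \varepsilon) |u_j - u|^{N'} + C_\varepsilon |u|^{N'}$, it follows from \eqref{TM} that $f(u_j)$ is bounded in $L^p$ for some $p > 1$. Thus $\int f(u_j)(u_j - u) \to 0$, and $u_j \to u$.
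\end{proof}

\begin{lemma} \label{criterion}
Let $\Phi$ be an even $C^1$-functional of the form \eqref{Phi} that satisfies \eqref{F} for some $q > N$, and the Palais-Smale condition at all levels in $(0,b)$. Let $K$ be admissible with $i(K) \ge k + m$, where $m \ge 1$, and $m = 1$ if $k = 0$. If
\[
\kappa := \sup \set{\Phi(tu) : u \in K,\ t \ge 0} < b,
\]
then $\Phi$ has $m$ distinct pairs of critical points with critical values in $(0,\kappa]$.
\end{lemma}

\begin{proof}
Let $A_0$ be the radial projection of $K$ onto $S$ and let $B_0 = \set{\Psi \ge \lambda_{k+1}}$. On $B_0$ we have $Q \ge 1 - 1/\lambda_{k+1} > 0$, and on $A_0$ the $L^q$-norm is bounded away from zero. By \eqref{B0} and \eqref{F}, Proposition \ref{abstract} (or the mountain pass theorem) applies with $\rho$ small and $R$ large.
\end{proof}

In the rest of this section and in the next, $c$ and $C$ denote positive constants that depend only on $N$. For $u \in W$, let $v = Ju \in W$ be the unique solution of
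\begin{equation} \label{J}
-\Delta_N v + |v|^{N-2}\, v = 2\, |u|^{N-2}\, u.
\end{equation}
The map $J$ is odd and continuous, and $Ju \ne 0$ for $u \ne 0$. Maps of this kind were used to regularize sublevel sets by Degiovanni and Lancelotti \cite{DL} and Hajaiej and Perera \cite{HaP}. We also need a weighted form of their descent property.

\begin{lemma} \label{smooth}
We have $Q(Ju) \le Q(u)$. Moreover, there is an $\varepsilon_0 = \varepsilon_0(N) > 0$ such that if $V$ is Lipschitz and $|\nabla V| \le V \le \varepsilon_0$, then
\[
Q(Ju) \le Q(u) - \int V \E(u) + C \int V |Ju|^N \quad \forall u \in W.
\]
\end{lemma}

\begin{proof}
Let $v = Ju$. Since $N \ge 2$, we have $|\eta|^N \ge |\xi|^N + N |\xi|^{N-2}\, \xi \cdot (\eta - \xi) + c\, |\eta - \xi|^N$ for all vectors $\xi, \eta$. Testing \eqref{J} with $u - v$ therefore gives
\[
\int \big[\E(u) - \E(v) - c\, \E(u - v)\big] \ge 2N \int |u|^{N-2}\, u\, (u - v) \ge 2 \int \big(|u|^N - |v|^N\big),
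\]
that is,
\begin{equation} \label{descent}
Q(v) \le Q(u) - c \int \E(u - v).
\end{equation}
Testing \eqref{J} with $Vv$ and using $|v|\, |\nabla v|^{N-1} \le (1 - 1/N)\, \E(v)$ gives
\[
\frac1N \int V \E(v) \le 2 \int V |u|^{N-1} |v| \le C \int V \big(|v|^N + |u - v|^N\big).
\]
Hence $\int V \E(u) \le C \int V |v|^N + C \varepsilon_0 \int \E(u - v)$. Add this to \eqref{descent} and take $\varepsilon_0$ small.
\end{proof}

\begin{lemma} \label{K0}
There is an admissible set $K_0$ with $i(K_0) \ge k$ such that $Q \le 0$ on $K_0$ and $\sup_{u \in K_0} (\norm[\infty]{u} + \norm[\infty]{\Delta_N u}) < \infty$.
\end{lemma}

\begin{proof}
If $k = 0$, take $K_0 = \emptyset$. Otherwise $\lambda_k < \lambda_{k+1}$, and by \cite[Theorem 2.3]{DL} the set $\set{\Psi \le \lambda_k}$ contains an admissible set of index $k$ that is bounded in $L^\infty$. Let $K_0$ be its image under $J$. The maximum principle gives $\norm[\infty]{Ju}^{N-1} \le 2 \norm[\infty]{u}^{N-1}$, so the claims follow from \eqref{J} and Lemma \ref{smooth}.
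\end{proof}

\section{Sets of large index}

The goal of this section is the following proposition.

\begin{proposition} \label{main}
There is a $T_0 = T_0(N) \ge 1$ with the following property. If $L \ge T \ge T_0$, $L$ is an integer, and $\Omega$ contains an open ball of radius $L e^{2T}$, then there are an admissible set $K$ and a function $0 \le V \le 1$ such that
\[
i(K) \ge k + L^{N-1}, \qquad \int V^N \le C\, T^{1-N}, \qquad Q(u) \le \int V |u|^N \quad \forall u \in K.
\]
\end{proposition}

We use domain variations of the kind that underlie the Rellich and Pohozaev identities. For a smooth vector field $X$ and a smooth function $s$, let $\mu[X,s] = |\nabla X| + |s| + |\nabla s|$, where $|\nabla X|$ is the operator norm. For $t \in \R$ and $p \in \R^N$, let
\[
\LL[X,s] = (\divg X + Ns) \big(|p|^N - |t|^N\big) - N |p|^{N-2}\, p \cdot (\nabla X)\, p + N |p|^{N-2}\, t\, p \cdot \nabla s.
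\]
We write $\LL[X,s] \preceq g$ at a point $x$ if $\LL[X,s] \le g(x) (|p|^N + |t|^N)$ there for all $t$ and $p$. The expression $\LL$ is linear in $(X,s)$, and $\LL[X,s] \preceq C \mu[X,s]$. For a cutoff function $\theta \ge 0$,
\begin{equation} \label{cutoff}
\begin{aligned}
\LL[\theta X,\theta s] - \theta \LL[X,s] & \preceq C\, |\nabla \theta|\, (|X| + |s|),\\
\mu[\theta X,\theta s] - \theta \mu[X,s] & \le |\nabla \theta|\, (|X| + |s|).
\end{aligned}
\end{equation}

Suppose that $X$ and $s$ have compact support in $\Omega$ and that $\phi(x) = x + X(x)$ is a diffeomorphism of $\R^N$, as is the case if $|\nabla X| \le 1/2$. Then $\phi$ maps every set containing the support of $X$ onto itself, and
\[
\tilde u \circ \phi = e^s u
\]
defines a linear automorphism $u \mapsto \tilde u$ of $W$. We call it the \emph{deformation by} $(X,s)$.

\begin{lemma} \label{deform}
If $\mu = \mu[X,s] \le 1/2$ and $\LL[X,s] \preceq g$ at almost every point where $u \ne 0$, then
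\[
Q(\tilde u) \le Q(u) + \int (g + C \mu^2)\, \E(u), \qquad \int V \E(u) \le C \int (V \circ \phi^{-1})\, \E(\tilde u)
\]
for every measurable $V \ge 0$.
\end{lemma}

\begin{proof}
After the change of variables $\phi$, the integrands of $Q(\tilde u)$ and $\int \E(\tilde u)$ become
\[
\det(I + \nabla X)\, e^{Ns} \Big(\big|(I + \nabla X)^{-\top} (\nabla u + u \nabla s)\big|^N \mp |u|^N\Big).
\]
They vanish a.e.\ on $\set{u = 0}$. Where $\mu \le 1/2$, the second one is at least $c\, \E(u)$. Since $N \ge 2$, the first one is a $C^2$-function of $(\nabla X,s,\nabla s)$ in this range, with second derivatives bounded by $C \E(u)$. Its linear part is $\LL[X,s]$ evaluated at $(t,p) = (u,\nabla u)$.
\end{proof}

Fix a smooth even function $0 \le \chi_0 \le 1$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Let $H_d = \set{x : |x_N| \le d}$, and for $d \ge 4$ let
\[
\Gamma_d = \set{x \in H_{2d} : \dist(x_j, d^{3/2}\, \Z) \le 1 \text{ for some } j < N}.
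\]
This is a grid of walls perpendicular to $\set{x_N = 0}$. The next lemma gives a variation that lowers the integrand of $Q$ in $H_d$ except on these walls. The spacing $d^{3/2}$ is chosen much smaller than $d^2$ to make this possible, and much larger than $d$ so that the walls have small volume per unit area of the hyperplane.

\begin{lemma} \label{scale}
For every $d \ge 4$ there are smooth $X_d$ and $s_d$ on $\R^N$ such that
\begin{gather*}
|X_d| + |s_d| \le C d^{5/2}, \qquad \mu[X_d,s_d] \le C d^{3/2}\, \one_{H_{2d}},\\
\LL[X_d,s_d] \preceq - \one_{H_d} + C d^{-1/2}\, \one_{H_{2d}} + C d^{3/2}\, \one_{\Gamma_d}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\ell = d^{3/2}$ and $\chi = \chi_0(x_N/d)$. Take a smooth $\ell$-periodic function $\psi$ with $|\psi| + |\psi'| \le C\ell$ and $\psi'(y) = 1$ whenever $\dist(y,\ell\, \Z) \ge 1$. Set
\[
X_d = \Big(\chi^2 \psi(x_1), \dots, \chi^2 \psi(x_{N-1}),\ \ell \int_0^{x_N} \chi_0(y/d)^2\, dy\Big), \qquad s_d = - \frac{\ell + N - 2}{N}\, \chi^2.
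\]
The first two bounds are immediate, and the second implies the third on $\Gamma_d$ and outside $H_{2d}$. In $H_{2d} \setminus \Gamma_d$ we have $\divg X_d + N s_d = \chi^2$ and
\[
p \cdot (\nabla X_d)\, p \ge \chi^2 |p|^2 + (\ell - 1)\, \chi^2 p_N^2 - \frac{C\ell}{d}\, \chi\, |p_N|\, |p|, \qquad |p \cdot \nabla s_d| \le \frac{C\ell}{d}\, \chi\, |p_N|.
\]
Consequently,
\[
\LL[X_d,s_d] \le - \chi^2 \big(|p|^N + |t|^N\big) + N |p|^{N-2} \left[\frac{C\ell}{d}\, \chi\, |p_N|\, (|p| + |t|) - (\ell - 1)\, \chi^2 p_N^2\right].
\]
Maximizing over $\chi |p_N|$ shows that the bracket is at most $C \ell d^{-2} (|p| + |t|)^2$, and $\ell d^{-2} = d^{-1/2}$.
\end{proof}

For a positive integer $L$, let
\[
P = [-4L,4L]^N, \qquad \Sigma = [-L,L]^{N-1} \times [-1,1].
\]
Let $0 \le \theta \le 1$ be a smooth function supported in $P$ with $\theta = 1$ on $[-2L,2L]^N$ and $|\nabla \theta| \le C/L$. We now cut along $\Sigma$.

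\begin{lemma} \label{cut}
Let $P \subset \Omega$, with $L$ sufficiently large depending only on $N$. There are a closed subspace $Y \subset W$ of codimension at most $C L^{N-1}$ and a bounded linear operator $G$ on $W$ such that, for all $u \in Y \setminus \set{0}$ with $Q(u) \le 0$,
\[
Gu \ne 0, \qquad Gu = 0 \text{ on } \Sigma, \qquad Q(Gu) \le \frac{C}{L} \int_P \E(Gu).
\]
\end{lemma}

\begin{proof}
Let $d_0 \ge 4$ be a large power of $2$, to be fixed in terms of $N$. The constants $C$ in this proof do not depend on it. Assume that $L \ge d_0^4$. All sums below run over the powers $d$ of $2$ with $d_0 \le d \le d_1$, where $d_1$ is the least power of $2$ with $d_1^4 \ge L$. The function $h = \sum d^{-4}\, \one_{H_d}$ satisfies
\begin{equation} \label{h}
\sum d^{-4}\, \one_{H_{2d}} \le 16 h + \frac1L, \qquad (d_0 + |x_N|)^{-4} \le 16 h + \frac1L.
\end{equation}

\emph{Step 1: a deformation.} Let $X = \theta \sum d^{-4} X_d$ and $s = \theta \sum d^{-4} s_d$. By Lemma \ref{scale} and \eqref{cutoff}, we have $|X| \le C d_0^{-3/2}$ and, in $P$,
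\begin{gather*}
\mu[X,s] \le C \theta \sum d^{-5/2}\, \one_{H_{2d}} + \frac CL,\\
\LL[X,s] \preceq - \theta h + C d_0^{-1/2}\, \theta \sum d^{-4}\, \one_{H_{2d}} + C \theta \sum d^{-5/2}\, \one_{\Gamma_d} + \frac CL.
\end{gather*}
The Cauchy-Schwarz inequality gives $\big(\sum d^{-5/2}\, \one_{H_{2d}}\big)^2 \le 2 d_0^{-1} \sum d^{-4}\, \one_{H_{2d}}$. So for large $d_0$ we have $|X| \le 1$ and $\mu[X,s] \le 1/2$, and by Lemma \ref{deform} and \eqref{h} the deformation by $(X,s)$ satisfies
\begin{equation} \label{step1}
Q(\tilde v) \le Q(v) + \int_P \Big(- \frac{\theta h}{2} + \frac{\theta}{8} \sum d^{-2}\, \one_{\Gamma_d} + \frac CL\Big)\, \E(v) \quad \forall v \in W.
\end{equation}

\emph{Step 2: the subspace.} Let
\[
\zeta(x) = \theta(x) \max \set{e^{-\dist(x,H_2)},\ \sum d^{-2}\, e^{-\dist(x,\Gamma_d)}}.
\]
This function is Lipschitz, vanishes outside $P$, equals $1$ on $H_2 \cap [-2L,2L]^N$, and satisfies
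\begin{equation} \label{zeta}
\theta \sum d^{-2}\, \one_{\Gamma_d} \le \zeta \le 1, \qquad |\nabla \zeta| \le \zeta + \frac CL.
\end{equation}
Divide $P$ into unit cubes. Let $Z$ be the union of those cubes that are within distance $d_0$ of $H_2$, or within distance $d^{1/4}$ of $\Gamma_d$ for some $d$. Their number is at most
\[
C d_0 L^{N-1} + C \sum \frac{L}{d^{3/2}} \cdot d^{1/4} \cdot d \cdot L^{N-2} = C L^{N-1} \Big(d_0 + \sum d^{-1/4}\Big) \le C d_0 L^{N-1}.
\]

Let $x \in P \setminus Z$. For $\delta = \dist(x,\Gamma_d) \ge d^{1/4}$ we have $d_0 + |x_N| \le 3d + \delta \le 4 \delta^4$, and hence $e^{-\delta} \le C (d_0 + |x_N|)^{-4}$. For $\delta = \dist(x,H_2) \ge d_0$ we have $d_0 + |x_N| \le 3\delta$, and hence $e^{-\delta} \le C d_0^{-2} (d_0 + |x_N|)^{-4}$. By \eqref{h}, therefore,
\begin{equation} \label{tail}
\zeta \le C d_0^{-2}\, \theta \Big(h + \frac1L\Big) \quad \text{in } P \setminus Z.
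\end{equation}

Subdivide each unit cube of $Z$ into $n^N$ equal cubes, and let $Y$ consist of those $u \in W$ that have mean zero on each of these small cubes. By \eqref{zeta}, $\max \zeta \le C (\min \zeta + 1/L)$ on every unit cube. So the Poincar\'e inequality allows us to fix $n = n(N)$ such that
\begin{equation} \label{poinc}
(N + 2) \int_Z \zeta\, |u|^N \le \frac12 \int_Z \Big(\zeta + \frac1L\Big) |\nabla u|^N \quad \forall u \in Y.
\end{equation}
The codimension of $Y$ is at most $C d_0 L^{N-1}$.

\emph{Step 3: the operator.} For $u \in W$, let $v = (1 - \zeta)\, u$ and $Gu = \tilde v$. Since $v = 0$ on $H_2 \cap [-2L,2L]^N$ and $|X| \le 1$, we have $Gu = 0$ on $\Sigma$. By \eqref{zeta} and convexity, the following hold in $P$:
\begin{gather*}
|\nabla v|^N \le \Big((1 - \zeta)\, |\nabla u| + \zeta\, |u| + \frac CL\, |u|\Big)^N \le (1 - \zeta)\, |\nabla u|^N + \zeta\, |u|^N + \frac CL\, \E(u),\\
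(1 - N \zeta)\, |u|^N \le |v|^N \le (1 - \zeta)\, |u|^N.
\end{gather*}
In particular, $\E(v) \le 2\, \E(u)$ for large $L$. If $u \in Y$ and $Q(u) \le 0$, these inequalities and \eqref{poinc} give
\begin{align*}
Q(v) & \le - \int \zeta\, \E(u) + (N + 2) \int \zeta\, |u|^N + \frac CL \int_P \E(u)\\
& \le - \frac12 \int \zeta\, \E(u) + (N + 2) \int_{P \setminus Z} \zeta\, |u|^N + \frac CL \int_P \E(u).
\end{align*}
On $\set{\zeta > 1/2}$ we have $C/L \le \zeta/4$ for large $L$. On $\set{\zeta \le 1/2}$, which contains $P \setminus Z$ for large $d_0$, we have $\E(u) \le C \E(v)$. Using \eqref{tail}, we arrive at
\begin{equation} \label{step3}
Q(v) + \frac14 \int \zeta\, \E(u) \le \int_P \Big(C d_0^{-2}\, \theta h + \frac CL\Big)\, \E(v).
\end{equation}
If $v = 0$, then \eqref{step3} gives $\zeta u = 0$, so $u = v + \zeta u = 0$. Thus $Gu \ne 0$ when $u \ne 0$.

Finally, add \eqref{step1} and \eqref{step3}. By \eqref{zeta} and $\E(v) \le 2\, \E(u)$, the term in \eqref{step1} that involves the walls $\Gamma_d$ is at most $\frac14 \int \zeta\, \E(u)$. We fix $d_0$ so large that also $C d_0^{-2} \le 1/2$ in \eqref{step3}. Then
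\[
Q(Gu) \le \frac CL \int_P \E(v) \le \frac CL \int_P \E(Gu),
\]
where the last step uses Lemma \ref{deform} and $\phi(P) = P$.
\end{proof}

Next we open the cut and fill it with disjointly supported bumps, as one does in estimating the growth of minimax eigenvalues (cf.\ \cite{Fr}).

\begin{lemma} \label{open}
If $P \subset \Omega$ and $L$ is sufficiently large depending only on $N$, then there is an admissible set $K_1$ such that
\begin{equation} \label{K1}
i(K_1) \ge k + L^{N-1}, \qquad Q(u) \le \frac{C_1}{L} \int_P \E(u) \quad \forall u \in K_1,
\end{equation}
where $C_1 = C_1(N)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{join}, \ref{K0}, and \ref{cut}, the set $K' = G(K_0 \cap Y)$ is admissible and $i(K') \ge k - C_0 L^{N-1}$ with $C_0 = C_0(N)$. Dilating a fixed test function, we find $\rho_0 = \rho_0(N) \ge 1$ and a nonzero $z \in C^\infty_c((0,\rho_0)^N)$ with $Q(z) \le 0$. Let $\gamma = (2\rho_0)^N (C_0 + 1)$.

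Take a smooth nondecreasing function $\tau$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let
\[
X(x) = \big(0,\dots,0,\ \gamma\, \theta(4x)\, \tau(x_N)\big).
\]
Since $\partial_N X_N \ge - C/L$, the map $\phi(x) = x + X(x)$ is a diffeomorphism for large $L$. Outside $\Sigma$ we have $|\nabla X| \le (C/L)\, \one_P$, and the elements of $K'$ vanish on $\Sigma$. By Lemma \ref{deform}, the second inequality in \eqref{K1} therefore holds, with a suitable $C_1$, on the image $K''$ of $K'$ under the deformation by $(X,0)$.

The elements of $K''$ vanish on $\phi(\Sigma) \supset [-L/2,L/2]^{N-1} \times [0,\gamma]$. This box contains at least $\gamma L^{N-1}/(2\rho_0)^N = (C_0 + 1)\, L^{N-1}$ disjoint open cubes of side $\rho_0$. Let $E$ be the span of the corresponding translates of $z$. Since $Q$ is additive on disjointly supported functions, $K_1 = K'' * E$ has the required properties by Lemma \ref{join}.
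\end{proof}

The $L^N$-norm of the weight $(C_1/L)\, \one_P$ in \eqref{K1} is bounded, but not small. We make it small with a regularized Morawetz multiplier (see \cite{Mor}) and a logarithmic cutoff.

\begin{proof}[Proof of Proposition \ref{main}]
Let $R = L e^{2T}$ and assume that $B_R = B_R(0) \subset \Omega$. For large $T_0$ we have $P \subset B_R$, and Lemma \ref{open} applies. Let
\[
\rho = (L^2 + |x|^2)^{1/2}, \qquad X = \frac{x}{\rho}, \qquad s = - \frac{N - 1}{N \rho}.
\]
Then $\divg X + Ns = L^2 \rho^{-3}$ and $p \cdot (\nabla X)\, p \ge L^2 \rho^{-3}\, |p|^2$, so
\[
\LL[X,s] \preceq - \frac{L^2}{\rho^3} + \frac{C}{\rho^2}, \qquad \mu[X,s] \le \frac{C}{\rho}, \qquad |X| + |s| \le 2.
\]
Fix $A = A(N)$ such that $A L^2 \rho^{-3} \ge C_1/L$ in $P$, and let $\eta = A\, \chi_0(T^{-1} \log(\rho/L))$. This function has compact support in $B_R$, equals $A$ on $P$ if $T_0$ is large, and satisfies $|\nabla \eta| \le C/(T\rho)$. By \eqref{cutoff}, \eqref{K1}, and Lemma \ref{deform}, the deformation of $u \in K_1$ by $(\eta X,\eta s)$ satisfies
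\[
Q(\tilde u) \le C \int_{B_R} \Big(\frac{1}{T\rho} + \frac{1}{\rho^2}\Big)\, \E(u).
\]
The associated diffeomorphism preserves $B_R$ and moves points by at most $A$. Hence, by Lemma \ref{deform} again,
\[
Q(\tilde u) \le \int V_0\, \E(\tilde u), \qquad V_0 := C\, \Big(\frac{1}{T\rho} + \frac{1}{\rho^2}\Big)\, e^{-|x|/R}.
\]
We have $V_0 \le C/L$, $|\nabla V_0| \le (3/L)\, V_0$, and
\[
\int V_0^N \le C\, T^{-N} \Big(1 + \log \frac RL\Big) + C L^{-N} \le C\, T^{1-N}.
\]
For large $T_0$, Lemma \ref{smooth} now shows that $K = \set{J \tilde u : u \in K_1}$ and $V = C V_0$ have the stated properties.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We modify $f$ away from zero and remove the modification afterwards by an $L^\infty$-estimate, a device used for instance in Costa and Wang \cite{CW}. In this section constants depend only on $N$ and $f$.

Let $q = N + \sigma$. By \eqref{f0}, $f(t) = |t|^{N-2}\, t + b(t)\, |t|^{q-2}\, t$, where $b$ is even and continuous and $b(0) = a$. Choose $0 < a_1 < a < a_2$ with $a_1/N > a_2/q$, and $t_0 > 0$ such that $a_1 \le b \le a_2$ on $[-t_0,t_0]$. Replace $b(t)$ by $b(t_0)$ for $|t| > t_0$, keeping the notation $f$, $F$, $\Phi$. Then \eqref{F} holds and
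\begin{equation} \label{AR}
\Phi(u) - \frac1N\, \Phi'(u)\, u \ge \Big(\frac{a_1}{N} - \frac{a_2}{q}\Big) \norm[q]{u}^q.
\end{equation}
It follows that Palais-Smale sequences are bounded. Since $W$ is compactly embedded in $L^q(\Omega)$, the Palais-Smale condition holds at all levels.

\begin{lemma} \label{sup}
Every critical point $u$ of the modified functional with $\Phi(u) \le 1$ satisfies $\norm[\infty]{u}^q \le C\, \Phi(u)$.
\end{lemma}

\begin{proof}
We may assume that $u \ne 0$. Since $f(u) \in L^p$ for all finite $p$, $M = \norm[\infty]{u}$ is finite, and $|\Delta_N u| \le A := M^{N-1} (1 + a_2 M^\sigma)$. For $0 < l < M$ let $y(l) = \int (|u| - l)_+$, so that $-y'(l) = |\set{|u| > l}|$ for a.e.\ $l$. Testing the equation with $(|u| - l)_+ \operatorname{sign} u$ gives $\int_{\set{|u| > l}} |\nabla u|^N \le Ay$. By the H\"older inequality and the embedding $W^{1,1}(\R^N) \subset L^{N'}(\R^N)$,
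\[
y \le C\, (-y')^{1/N} \int_{\set{|u| > l}} |\nabla u| \le C\, (-y')\, (Ay)^{1/N}.
\]
So $-(y^{1/N})' \ge c A^{-1/N}$. Integrating over $(M/2,M)$ gives
\[
M^N \le CA\, y(M/2) \le CA\, M^{1-q} \norm[q]{u}^q.
\]
By \eqref{AR}, this yields $M^q \le C\, (1 + M^\sigma)\, \Phi(u)$. Since $q > \sigma$ and $\Phi(u) \le 1$, we get first $M \le C$ and then the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Recall that $\lambda = 1$. Let
\[
T = \frac{1}{3(N - 1)} \log \frac{r^{N-1}}{m}, \qquad L = \big\lceil T m^{1/(N-1)} \big\rceil.
\]
By taking the constant $c$ in the theorem small, we can make $T$ and $r$ as large as we wish. In particular, we may assume that $T \ge T_0$ and $k \ge 1$. We have $L \ge T$, $L^{N-1} \ge m$, and $L e^{2T} \le e^{3T} m^{1/(N-1)} = r$.

Let $K$ and $V$ be given by Proposition \ref{main}. For $u \in K$ and $t \ge 0$, \eqref{F} and Young's inequality give
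\[
\Phi(tu) \le \int \Big(\frac VN\, |tu|^N - c\, |tu|^q\Big) \le C \int V^{q/\sigma} \le C \int V^N \le C\, T^{1-N}.
\]
Here we used that $V \le 1$ and that $q/\sigma \ge N$, which is the condition $\sigma \le N'$. Lemma \ref{criterion} yields $m$ distinct pairs of critical points $\pm u_j$ with $0 < \Phi(u_j) \le C\, T^{1-N}$. For large $T$, Lemma \ref{sup} gives $\norm[\infty]{u_j}^q \le C\, \Phi(u_j) \le t_0^q$. So the $u_j$ solve the original problem, and their energies are not affected by the modification.
\end{proof}

\begin{remark} \label{R}
Consider problem \eqref{P}, without scaling, for $N = 2$, $\Omega = (0,\pi)^2$, and $\lambda \ge 1$. Let $k$ be the number of eigenvalues $\lambda_j \le \lambda$ of $-\Delta$. We claim that for every solution with $\norm[\infty]{u} \le 1$ and $\Phi(u) \le \beta$, the sum of the Morse index and the nullity lies between $k$ and $k + C \lambda^{1/2}$. So a method that produces one pair of such solutions for each value of this index cannot improve the exponent in Theorem \ref{T2}.

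The linearized operator is $-\Delta - \lambda - U$ with $0 \le U \le C \lambda u^2$, which gives the lower bound. Since $\Phi(u) = \Phi(u) - \Phi'(u)\, u/2 \ge \lambda \norm[4]{u}^4/4$, we have $\norm[2]{U}^2 \le C\lambda$. The standard orthonormal eigenfunctions $\varphi_j$ are uniformly bounded, and counting lattice points shows that $(\lambda,\lambda + s]$ contains at most $Cs$ eigenvalues when $s \ge \lambda^{1/2}$. In particular, the closed span of the $\varphi_j$ with $\lambda_j > \lambda + \lambda^{1/2}$ has codimension at most $k + C \lambda^{1/2}$. On this span, the Birman-Schwinger principle bounds the number of nonpositive directions by the squared Hilbert-Schmidt norm
\[
\sum_{j,l} \frac{\big(\int U \varphi_j \varphi_l\big)^2}{(\lambda_j - \lambda)(\lambda_l - \lambda)} \le \sum_j \frac{\norm[2]{U \varphi_j}^2}{(\lambda_j - \lambda)^2} \le C \lambda \sum_j \frac{1}{(\lambda_j - \lambda)^2} \le C \lambda^{1/2},
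\]
where the sums run over the eigenvalues greater than $\lambda + \lambda^{1/2}$. This proves the claim.
\end{remark}

\section{Proof of Theorem \ref{T1}}

We return to problem \eqref{P} with $\lambda = 1$. It remains to find one solution below the level $\beta$ in every domain. As in \cite{YP}, we make a hole in the elements of $K_0$ and put a Moser function in it. At resonance the hole has a positive cost, which must be less than the amount by which the Moser function stays below $\beta$. We therefore work where all elements of $K_0$ are small; compare the use of Moser functions near the boundary in Adimurthi and Yadava \cite{AY}. In the three lemmas below, constants may depend on $\Omega$ and $K_0$, but not on the small parameter $t > 0$.

Let $w \in W$ solve $-\Delta_N w = 1$. It is positive and continuous in $\Omega$. By Lemma \ref{K0} and the comparison principle,
\begin{equation} \label{torsion}
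|u| \le Cw \quad \forall u \in K_0.
\end{equation}
Let $w_t = \min \set{w,24t}$. The following lemma takes the place of boundary regularity.

\begin{lemma} \label{point}
For all sufficiently small $t$ there is a point $x_t \in \Omega$ such that $3t < w(x_t) < 4t$ and
\begin{equation} \label{morrey}
\int_{B_\rho(x_t)} |\nabla w_t|^N \le C \rho^N \quad \forall \rho > 0.
\end{equation}
Moreover, $2t < w < 5t$ on at least half of $B_\rho(x_t)$ whenever $\rho \le ct$.
\end{lemma}

\begin{proof}
Testing the equation with $w_t$ gives $\int |\nabla w_t|^N \le Ct$. Let $U = \set{3t < w < 4t}$. For small $t$, the function $\min \set{(w - 3t)_+,t}$ equals $t$ on at least half of $\Omega$. The Sobolev inequality in $W^{1,1}$ therefore gives
\[
ct \le \int_U |\nabla w| \le C\, |U|^{1/N'}\, t^{1/N},
\]
so $|U| \ge ct$. The Hardy-Littlewood maximal function of $|\nabla w_t|^N$ exceeds a level $A$ only on a set of measure at most $Ct/A$. For a sufficiently large constant $A$ this set does not cover $U$, which gives $x_t$.

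By \eqref{morrey}, the Poincar\'e inequality on the balls $B_{2^{-j} \rho}(x_t)$, and the continuity of $w$ at $x_t$, the mean of $|w_t - w(x_t)|$ over $B_\rho(x_t)$ is at most $C\rho$. The last assertion follows from Chebyshev's inequality.
\end{proof}

For each $t$ we choose coordinates so that $x_t = 0$.

\begin{lemma} \label{moser}
For all sufficiently small $t$ there is a nonzero $z_t \in W$, vanishing outside $\set{|x| \le t,\ w \le 6t}$, such that
\[
\sup_{\tau \ge 0}\, \Phi(\tau z_t) \le \beta - c\, t^{N'}.
\]
\end{lemma}

\begin{proof}
Take a smooth function $0 \le \psi \le 1$ that equals $1$ on $[2,5]$ and vanishes outside $[1,6]$. For a large real number $n$, to be chosen, let
\[
\varphi = \psi(w/t), \qquad M_n = \min \set{\log_+ (t/|x|),\ n}, \qquad z_t = \varphi M_n \in W.
\]
We have $\int |\nabla M_n|^N = \omega_{N-1}\, n$. By \eqref{morrey}, $\int_{B_\rho} |\nabla \varphi|^j \le C \rho^N t^{-j}$ for $1 \le j \le N$. Splitting $B_t$ into the annuli $t e^{-l-1} \le |x| < t e^{-l}$, we get
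\[
\int |\nabla M_n|^{N-j} M_n^j\, |\nabla \varphi|^j \le C \sum_{l \ge 0} (l + 1)^j\, e^{-jl} \le C, \quad 1 \le j \le N.
\]
Hence $\norm{z_t}^N \le \omega_{N-1} (n + C_2)$, where $C_2$ is independent of $t$ and $n$. By Lemma \ref{point} with $\rho = t e^{-n}$, we have $z_t = n$ on a set of measure at least $c\, t^N e^{-Nn}$.

Write $y = (\tau n)^{N'}$. Since $\beta = N^{N-2} \omega_{N-1}$ and $N' F(y^{1/N'}) = \int_0^y \xi^{N-2} e^\xi\, d\xi$, we obtain
\[
\Phi(\tau z_t) \le \beta \Big(1 + \frac{C_2}{n}\Big) \Big(\frac{y}{Nn}\Big)^{N-1} - c\, t^N e^{-Nn} \int_0^y \xi^{N-2} e^\xi\, d\xi.
\]
Differentiation shows that the right-hand side is decreasing for
\[
y \ge y_* := Nn - \log(t^N n^{N-1}) + C_3,
\]
where $C_3$ is also independent of $t$ and $n$. Define $n$ by $\log(t^N n^{N-1}) = C_3 + N(C_2 + 1)$. Then $n$ is a constant multiple of $t^{-N'}$, so it is large for small $t$, and $y_* = N(n - C_2 - 1) > 0$. Therefore
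\[
\sup_{\tau \ge 0}\, \Phi(\tau z_t) \le \beta \Big(1 + \frac{C_2}{n}\Big) \Big(1 - \frac{C_2 + 1}{n}\Big)^{N-1} \le \beta \Big(1 - \frac1n\Big). \qedhere
\]
\end{proof}

\begin{lemma} \label{hole}
For all sufficiently small $t$ there is an admissible set $K^t$ with $i(K^t) \ge k$, whose elements vanish on $\set{|x| \le t,\ w \le 6t}$, such that
\[
\Phi(\tau v) \le C\, t^{N^2} \quad \forall v \in K^t,\ \tau \ge 0.
\]
\end{lemma}

\begin{proof}
Let
\[
\zeta = \chi_0\Big(\frac{|x|}{t}\Big)\, \chi_0\Big(\frac{w}{6t}\Big), \qquad \xi = \chi_0\Big(\frac{|x|}{2t}\Big)\, \chi_0\Big(\frac{w}{12t}\Big), \qquad U = \set{|x| \le 2t,\ w \le 12t}.
\]
Then $\zeta = 0$ outside $U$ and $\xi = 1$ on $U$. By \eqref{morrey}, $\int (|\nabla \zeta|^N + |\nabla \xi|^N) \le C$.

Let $u \in K_0$ and $v = (1 - \zeta)\, u$. By \eqref{torsion}, $|u| \le Ct$ on $\set{w \le 24t}$. Since $|\Delta_N u| \le C$, testing with $\xi^N u$ gives
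\[
\int \xi^N |\nabla u|^N \le C \int |u|^N |\nabla \xi|^N + C \int \xi^N |u| \le C\, t^N.
\]
It follows that $\int_U (\E(u) + \E(v)) \le C\, t^N$. As $u = v$ outside $U$ and $Q(u) \le 0$, we get $Q(v) \le C\, t^N$. Since $K_0$ is compact, does not contain $0$, and is bounded in $L^\infty$, we also have $\norm[NN']{v} \ge c$ for small $t$. By \eqref{F},
\[
\Phi(\tau v) \le C\, t^N \tau^N - c\, \tau^{NN'} \le C\, t^{N^2}.
\]
The map $u \mapsto v$ is odd, and it is continuous on $K_0$ by the $L^\infty$-bound and dominated convergence. We take $K^t$ to be its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Every element of $K^t$ vanishes where $z_t \ne 0$. So $K = K^t * \R z_t$ is admissible, $i(K) \ge k + 1$ by Lemma \ref{join}, and Lemmas \ref{moser} and \ref{hole} give
\[
\sup \set{\Phi(\tau u) : u \in K,\ \tau \ge 0} \le \beta - c\, t^{N'} + C\, t^{N^2}.
\]
Since $N^2 > N'$, this is less than $\beta$ for small $t$. By Lemmas \ref{PS} and \ref{criterion}, there is a pair of solutions with $0 < \Phi < \beta$.

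The nonlinearity in \eqref{P} satisfies \eqref{f0} with $a = 1$ and $\sigma = N'$, and it depends only on $N$. So Theorem \ref{T2} gives a constant $c_N > 0$ such that there are at least $\lfloor 2 c_N r^{N-1} \rfloor$ pairs of solutions with $0 < \Phi < \beta$. The number of such pairs is therefore at least $\max \set{1,\lfloor 2 c_N r^{N-1} \rfloor} \ge c_N r^{N-1}$. Undoing the scaling completes the proof.
\end{proof}

\end{document}
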